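\documentclass[a4paper, 11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}

\begin{document}

\title[Positive Finite Generation and Relatedness]{Positive Finite Generation and Relatedness \\ via Chief Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corob Cook and Vannacci showed that a finitely presented, positively finitely generated profinite group is positively finitely related, and that the converse fails. We deduce both statements from one counting theorem, which bounds subgroups and irreducible modules in terms of non-abelian chief factors, and we give a short direct proof of that theorem. The argument needs no cohomological estimates and no enumeration theorems for permutation or linear groups.
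\end{abstract}

\maketitle

\section*{Introduction}
\subsection*{Motivation}

Mann \cite{Mann} calls a profinite group \emph{positively finitely generated} (PFG) if finitely many random elements have a positive chance of generating it. Asking the same of relations leads to the \emph{positively finitely related} (PFR) groups of Kionke and Vannacci \cite{KV}. They proved that a finitely presented group is PFR exactly when it has polynomially many irreducible modules of each order, a property called UBERG, and they asked how PFR and PFG compare.

Corob Cook and Vannacci \cite{CCV} gave the answer, in two parts. The first quotes a theorem of Damian \cite[Theorem 4.4]{Damian} to pass from PFG to UBERG. This step is substantial: by \cite[Corollary 5.5]{KV}, it contains the theorem of Jaikin-Zapirain and Pyber \cite{JP} that PFG groups have at most exponential subgroup growth. The second part is an example. Its finite presentability is checked using spectral sequences, Lubotzky's cohomological criterion \cite{Lubotzky}, and the bounds of \cite{GKKL} on the cohomology of alternating groups.

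Here we obtain both parts from a single argument which uses none of these results.

\subsection*{Main results}

Our aim is the following theorem.

\begin{introthm}[{\cite[Theorem 1]{CCV}}]\label{main}
Every finitely presented PFG profinite group is PFR. There is a PFR profinite group which is not PFG.
\end{introthm}

We call a finitely generated profinite group \emph{sparse} if it has polynomially many non-abelian chief factors, when these are measured by the sizes of their projective representations (Definition \ref{def:sparse}). The first assertion of Theorem \ref{main} is then the composite of three implications.
\[\xymatrix@C=42pt{
\text{PFG} \ar@{=>}[r]^-{\text{Prop.\ \ref{pfg}}}
& \text{sparse} \ar@{=>}[r]^-{\text{Thm.\ \ref{count}}}
& \txt{few subgroups\\and modules} \ar@{=>}[r]^-{\text{Prop.\ \ref{pfr}}}_-{\text{fin.\ pres.}}
& \text{PFR}
}\]
The main work is the middle one, which occupies Section \ref{sec:count}.

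\begin{introthm}\label{count}
For every sparse group $G$ there is a constant $C$ such that, for all $n$ and $x$, $G$ has at most $2^{Cn}$ open subgroups of index $n$ and at most $x^C$ irreducible modules of order $x$.
\end{introthm}

This statement is known. It follows from \cite[Corollary 5.5]{KV} and a criterion of Corob Cook, Kionke and Vannacci \cite[Theorem A(i)]{CKV}, whose proof rests on the enumeration theory of \cite{JP}. Our contribution is the proof, which replaces that theory with two elementary devices. Point stabilisers in primitive actions are counted by packing balls in a real representation. Irreducible modules are broken up along invariant subrings of their endomorphism rings, until each piece is spanned by a single chief factor. We need neither crowns, nor the Mann-Shalev theorem, nor bounds on the orders or the number of primitive groups. Like the earlier proofs, ours depends on the classification of finite simple groups; what we use is stated in Section \ref{sec:cfsg}.

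Section \ref{sec:question} supplies the other two implications. In Section \ref{sec:example} we prove the second assertion of Theorem \ref{main}. We start from a product of alternating groups, as do \cite{Mann,Damian,CCV}, but take its universal Frattini cover where \cite{CCV} takes its Schur cover. Finite presentability is then immediate, and Theorem \ref{count} does the rest. UBERG for universal Frattini covers was studied in \cite[Section 2]{CKV}.

Several other ideas are borrowed. From \cite{JP} come the plan of counting subgroups before modules, the passage to open subgroups, and the use of invariant classes of subgroups of small index. The decomposition of modules is a form of the Clifford theory in \cite{Aschbacher}. Volume arguments like ours are familiar from the representation theory of Kazhdan groups \cite{HRV}. Proposition \ref{pfr} condenses an argument of \cite{KV}.

\section{Preliminaries and notation}

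Throughout, subgroups are closed, maps and actions are continuous, and generation is topological. Modules are counted up to isomorphism, subrings contain the identity, and logarithms are to base $2$. We write $\kappa(X)$ for the number of conjugacy classes of a finite group $X$.

\subsection{PFG and PFR}

Let $P(G,k)$ be the probability that $k$ independent Haar-random elements generate the profinite group $G$. Then $G$ is \emph{PFG} if $P(G,k)>0$ for some $k$.

A finitely generated group $G$ is \emph{PFR} if, whenever $G\cong H/R$ with $H$ finitely generated, there is a $k$ such that $k$ random elements of $R$ generate it as a normal subgroup of $H$ with positive probability. It is \emph{finitely presented} if $R$ is the normal closure of a finite set for some such $H$ which is free. The same then holds for every finitely generated $H$ (see \cite[Section 3.1]{KV} for free $H$, and pass to quotients).

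\subsection{Schur covers and projective length}

Let $T$ be a non-abelian finite simple group and let $A=T^j$. The Schur cover $\hat A=\hat T^j$ is the universal central extension of $A$, and is perfect. Thus automorphisms of $A$ lift uniquely to $\hat A$, and every homomorphism $A\to\PGL(V)$ lifts uniquely to $\hat A\to\GL(V)$.

Let $\lambda(T)$ be the least cardinality of a vector space $V$ over a finite field such that $T$ embeds in $\PGL(V)$, and put $\lambda(A)=\lambda(T)^j$. This is the \emph{projective length} of \cite{CKV}.

\begin{lem}\label{length}
If $A$ embeds in $\PGL_n(\mathbb F_q)$, then $\lambda(A)\le q^n$. If $A$ embeds in $\GL_n(\mathbb Q)$, then $\lambda(A)\le 2^n$.
\end{lem}
\begin{proof}
Let $\hat A$ act on $\mathbb F_q^n$. Each copy of $\hat T$ is perfect, so it acts non-trivially on some composition factor. It is therefore enough to show that $|U|\ge\lambda(T)^s$ if $s$ copies act non-trivially on an irreducible module $U$. Over the field $\End_{\hat A}(U)$, the module $U$ is a tensor product of absolutely irreducible $\hat T$-modules. Of these, $s$ have dimension at least $2$ and cardinality at least $\lambda(T)$. The claim follows, since a product of integers $\ge2$ is at least their sum.

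A finite subgroup of $\GL_n(\mathbb Q)$ preserves a lattice, and the kernel of its reduction modulo $2$ is a $2$-group. So in the second case $A$ embeds in $\GL_n(\mathbb F_2)=\PGL_n(\mathbb F_2)$.
\end{proof}

\subsection{Finite simple groups}\label{sec:cfsg}

Besides the list of finite simple groups, with their orders, multipliers and automorphisms \cite[Chapters 2 and 5]{KL}, we use the following facts.
\begin{enumerate}[(a)]
\item $T$ is $2$-generated \cite[Theorem B]{AG}, so $|\Aut(T)|\le|T|^2$. There are at most two simple groups of any given order \cite{KLST}.
\item For $n\ge9$, a non-trivial projective representation of $\Alt(n)$ over any field has dimension at least $n-2$ \cite[Proposition 5.3.7]{KL}. Hence $\lambda(\Alt(n))\ge2^{n-2}$.
\item Let $T$ be of Lie type, of untwisted rank $l$ over $\mathbb F_q$. Then $\kappa(T)\le(6q)^l$ \cite{LP}, and non-trivial complex representations of $T$ have dimension at least $q^{\varepsilon l}$, for an absolute constant $\varepsilon>0$ \cite{LaS}.
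\end{enumerate}

\begin{lem}\label{simple}
There is an absolute constant $c$ such that, for every $A=T^j$:
\begin{enumerate}[(i)]
\item $\kappa(A)\le\kappa(\hat A)\le\lambda(A)^c$;
\item there is a subgroup $1<B<A$ of index at most $\lambda(A)^c$ whose conjugacy class is invariant under $\Aut(A)$.
\end{enumerate}
\end{lem}
\begin{proof}
Both properties pass to direct powers, so assume $A=T$. If $|\hat T|\le\lambda(T)^c$, then (i) is clear and a non-trivial Sylow subgroup satisfies (ii). In particular we may ignore finitely many groups.

For $T=\Alt(n)$ with $n\ge9$, we have $\kappa(\hat T)\le4\kappa(\Sym(n))\le2^{n+1}$. Take $B=\Alt(n-1)$ and apply (b).

Let $T$ be of Lie type. It acts faithfully on a projective space with fewer than $\lambda(T)$ points, so $\lambda(T)\ge q^{\varepsilon l}$ by (c). If $l\le8$, then $|\hat T|$ is at most a fixed power of $q$ and we are done. Otherwise $T$ is classical with multiplier of order at most $l+1$, so $\kappa(\hat T)\le(l+1)(6q)^l$. Let $B$ be the stabiliser of an incident point-hyperplane pair if $T$ is linear, and of a singular point of the natural module otherwise. There are at most $q^{2l+2}$ of these objects. They form one $T$-orbit and are permuted by $\Aut(T)$, which gives (ii).
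\end{proof}

\subsection{Chief factors}

For a finite group $G$, let $\nu_G(x)$ be the number of non-abelian factors $A$ with $\lambda(A)\le x$ in a chief series. For a profinite group, take the supremum over its finite quotients. By the Jordan-H\"older theorem, the non-abelian chief factors of these quotients with $\lambda(A)\le x$ fall into at most $\nu_G(x)$ isomorphism classes of \emph{$G$-groups}, that is, groups with a $G$-action.

\begin{defn}\label{def:sparse}
A profinite group $G$ is \emph{sparse} if it is finitely generated and there is a $b$ such that $\nu_G(x)\le x^b$ for all $x\ge2$.
\end{defn}

\begin{lem}\label{open}
If $K$ is open of index $m$ in $G$, then $\nu_K(x)\le m^2+m\,\nu_G(x^m)$.
\end{lem}
\begin{proof}
We may assume $G$ is finite. Let $N$ be the core of $K$. A chief series of $K/N$ has at most $\log m!\le m^2$ factors. Below $N$, refine a $G$-chief series to a $K$-chief series. A non-abelian $G$-chief factor $T^j$ splits according to the orbits of $K$ on its $j$ simple factors. As $G$ is transitive on them, each orbit has length at least $j/m$. So there are at most $m$ pieces, and if one has $\lambda\le x$, then $\lambda(T^j)\le x^m$.
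\end{proof}

\section{Counting subgroups and modules}\label{sec:count}

This section proves Theorem \ref{count}. Fix a $d$-generated group $G$ with $\nu_G(x)\le x^b$ for $x\ge2$. Implied constants depend only on $d$ and $b$. We write $K$ for an open subgroup of $G$ and $m$ for its index. By Schreier's bound and Lemma \ref{open},
\begin{equation}\label{K}
K\text{ is generated by $dm$ elements, and }\nu_K(x)\le x^{O(m)}\text{ for }x\ge2.
\end{equation}

\subsection{Subgroup growth}

\begin{lem}\label{packing}
In a finite group $A$, at most $4^a$ subgroups of index $a$ have the same permutation character.
\end{lem}
\begin{proof}
Orthogonal representations with equal characters are isometric. So there is one orthogonal action of $A$ on $\mathbb R^a$ in which each of our subgroups $B$ is the stabiliser of a vector $v_B$ whose orbit is an orthonormal basis. If $B\ne B'$, pick $\alpha\in B'\setminus B$. Then
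\[
\sqrt2=\|\alpha v_B-v_B\|\le\|\alpha v_B-\alpha v_{B'}\|+\|v_{B'}-v_B\|=2\|v_B-v_{B'}\|.
\]
Thus the open balls of radius $\sqrt2/4$ about the $v_B$ are disjoint. They lie in a ball of radius $1+\sqrt2/4$, so there are at most $(1+2\sqrt2)^a<4^a$ of them.
\end{proof}

\begin{lem}\label{maximal}
$K$ has at most $2^{O(am)}$ maximal subgroups of index $a$.
\end{lem}
\begin{proof}
Such a subgroup is the stabiliser of a point $\omega$ in a primitive $K$-set $\Omega$ of size $a$. Let $A$ be a minimal normal subgroup of the image of $K$ in $\Sym(\Omega)$. It is transitive, so $\Omega=A/B$ with $B=A_\omega$. For $g\in K$ and $\alpha\in A$ we have $g(\alpha\omega)=({}^g\alpha)(g\omega)$. Hence the action is determined by the $K$-group $A$, the subgroup $B$, and the images of $\omega$ under the generators of $K$. There are at most $a^{dm}$ choices for these images, so it remains to count the pairs $(A,B)$.

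If $A$ is abelian, then $B=1$ and $A$ is elementary abelian of order $a$. It admits at most $|\Aut(A)|^{dm}\le a^{dm\log a}\le 2^{O(am)}$ actions of $K$.

Suppose $A$ is non-abelian. Lemma \ref{length} gives $\lambda(A)\le2^a$, so by \eqref{K} there are at most $2^{O(am)}$ choices for the $K$-group $A$. Fix one. Now $K$ permutes the isomorphism classes of irreducible $\mathbb QA$-modules; call the direct sum over one orbit an \emph{orbit sum}. There are at most $\kappa(A)$ orbit sums, including the trivial module. A non-trivial one is faithful, since its kernel is $K$-invariant, so by Lemma \ref{length} it has dimension at least $\log\lambda(A)$.

The $\mathbb QA$-module $\mathbb Q\Omega$ is isomorphic to its twists by $K$. It is therefore a direct sum of orbit sums, at most $a/\log\lambda(A)$ of them non-trivial. By Lemma \ref{simple}(i), the number of possibilities for its character is at most
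\[
\kappa(A)^{a/\log\lambda(A)}\le2^{ca}.
\]
By Lemma \ref{packing}, there are at most $2^{ca}4^a$ choices for $B$.
\end{proof}

\begin{prop}\label{subgroups}
$G$ has at most $2^{O(n)}$ open subgroups of index $n$.
\end{prop}
\begin{proof}
Each is the last term of a chain $G=K_0>\dots>K_t$ with $K_i$ maximal in $K_{i-1}$. The indices $m_i=|G:K_i|$ can be chosen in at most $2^n$ ways. They at least double at each step, so $\sum m_i\le2n$. Given the indices and $K_{i-1}$, Lemma \ref{maximal} leaves at most $2^{O(m_i)}$ choices for $K_i$.
\end{proof}

\subsection{Actions on matrix algebras}

Let $F=\mathbb F_q$. By the Skolem-Noether theorem, the ring $M_n(F)$ has automorphism group $\Gamma\mathrm L_n(F)/F^\times$, and the $F$-linear automorphisms form the subgroup $\PGL_n(F)$. Call two actions of $K$ on this ring \emph{equivalent} if they are conjugate under $\PGL_n(F)$. Call an action \emph{minimal} if $n\ge2$ and the only invariant $F$-subalgebras are $F$ and $M_n(F)$.

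\begin{lem}\label{minimal}
Up to equivalence, $K$ has at most $q^{O(nm)}$ minimal actions on $M=M_n(F)$.
\end{lem}
\begin{proof}
There are at most $q^{dm}$ actions of $K$ on the centre $F$, so we may fix one. Let $Y$ be the image of $K$ in $\Aut(M)$. If $Y$ acted faithfully on $F$, its fixed points would span $M$ by Galois descent. A non-scalar fixed point would then generate an invariant commutative subalgebra, against minimality. So $Y$ has a minimal normal subgroup $A$ inside $\PGL_n(F)$. The preimage of $A$ in $\GL_n(F)$ spans an invariant subalgebra larger than $F$, so it spans $M$.

Suppose $A$ is non-abelian. Then $\lambda(A)\le q^n$ by Lemma \ref{length}, so by \eqref{K} there are at most $q^{O(nm)}$ choices for the $K$-group $A$. The lift $\rho\colon\hat A\to\GL_n(F)$ is absolutely irreducible, so up to conjugacy there are at most $\kappa(\hat A)\le q^{cn}$ choices for $\rho$. Uniqueness of lifts gives $g(\rho(\alpha))=\rho({}^g\alpha)$ for $g\in K$ and $\alpha\in\hat A$. As $\rho(\hat A)$ spans $M$, these choices determine the action.

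Suppose $A$ is elementary abelian, of order $r^t$ with $r$ prime. Lift a basis of $A$ to $u_1,\dots,u_t\in\GL_n(F)$. The monomials $u_1^{e_1}\cdots u_t^{e_t}$ with $0\le e_i<r$ span $M$, and they are eigenvectors for the action of $A$ on $M$. Their characters are distinct, since only scalars commute with all the $u_i$. So they form a basis, and $r^t=n^2$.

Multiplication in this basis is determined by the scalars $u_i^r$ and the $r$-th roots of unity $[u_i,u_j]$, for which there are at most $q^tr^{t^2}=(qn^2)^t$ choices. Each generator of $K$ sends each $u_i$ to a scalar multiple of a monomial, for which there are at most $qn^2$ choices. Hence there are at most $(qn^2)^{t(dm+1)}$ classes of actions in this case. This is at most $q^{O(nm)}$, because $t\le2\log n$.
\end{proof}

\subsection{Irreducible modules}

\begin{prop}\label{modules}
$G$ has at most $x^{O(1)}$ irreducible modules of order $x$.
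\end{prop}
\begin{proof}
Let $V$ be such a module, and let $G$ act by conjugation on the ring $\End(V)$ of additive endomorphisms. Every invariant subring is semisimple: if $J$ is its radical, then $JV$ is a proper $G$-submodule, so $J=0$.

Choose a maximal invariant commutative subring $Z$. It is a product of fields, and $G$ is transitive on its primitive idempotents because $V$ is irreducible. Let $e$ be one of them, $K$ its stabiliser, $W=eV$ and $F=eZ$. Then $V=\Ind_K^GW$, and $K$ acts irreducibly and $F$-semilinearly on $W$. With $m=|G:K|$, $q=|F|$ and $n=\dim_FW$, we have $x=q^{nm}$.

No $K$-invariant commutative subring of $\End(W)$ properly contains $F$, since the sum of its $G$-conjugates would enlarge $Z$. Thus every $K$-invariant $F$-subalgebra of $\End_F(W)$ has centre $F$. It is also semisimple, as above, so it is a matrix algebra over $F$. If $D\subset E$ are two such subalgebras, the double centraliser theorem gives $E=D\otimes_FC_E(D)$, and $C_E(D)$ is invariant too. Splitting for as long as possible, we obtain
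\[
\End_F(W)=M_{n_1}(F)\otimes_F\dots\otimes_FM_{n_s}(F),
\]
where $K$ acts minimally on each factor (and $s=0$ if $n=1$). Note that $\sum n_i\le\prod n_i=n$.

We now count. There are at most $x^2$ triples $(q,n,m)$. Given the triple, there are at most $2^{O(m)}$ choices for $K$ by Proposition \ref{subgroups}, at most $q^{dm}$ for its action on $F$, and at most $2^n$ for the sequence $(n_i)$. By Lemma \ref{minimal}, there are at most $\prod_iq^{O(n_im)}\le q^{O(nm)}$ choices for the classes of the actions on the factors. These data determine the map $K\to\Gamma\mathrm L_n(F)/F^\times$ up to conjugacy. That map has at most $q^{dm}$ lifts to $\Gamma\mathrm L_n(F)$, and a lift determines $W$ and hence $V$. Each of these numbers is at most $x^{O(1)}$.
\end{proof}

Propositions \ref{subgroups} and \ref{modules} together give Theorem \ref{count}.

\section{The question of Kionke and Vannacci}\label{sec:question}

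The next two propositions prove the first assertion of Theorem \ref{main}.

\begin{prop}\label{pfg}
PFG groups are sparse.
\end{prop}
\begin{proof}
Let $A$ be a minimal normal subgroup of a finite group $X$. Always $P(X,k)\le P(X/A,k)$. If $A$ is non-abelian, take $B$ as in Lemma \ref{simple}(ii). Then $N_X(B)$ is a proper subgroup, and $X=AN_X(B)$ by the Frattini argument. So $N_X(B)$ contains a proportion at least $|A:B|^{-1}\ge\lambda(A)^{-c}$ of every coset of $A$. Tuples from $N_X(B)$ do not generate $X$, whence
\[
P(X,k)\le\bigl(1-\lambda(A)^{-ck}\bigr)P(X/A,k).
\]
Now suppose $P(G,k)>0$. Multiplying these inequalities along a chief series of a finite quotient $Q$ of $G$ gives
\[
P(G,k)\le P(Q,k)\le\exp\bigl(-x^{-ck}\nu_Q(x)\bigr).
\]
Thus $\nu_G(x)\le x^{ck}\ln(1/P(G,k))$, and $G$ is $k$-generated.
\end{proof}

\begin{prop}\label{pfr}
Finitely presented sparse groups are PFR.
\end{prop}
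\begin{proof}
Write such a group as $G=H/R$, where $H$ is $h$-generated and $R$ is the normal closure of $r$ elements. Let $\mathcal S$ be the set of open subgroups $S$ of $R$ such that $S\lhd H$ and $R/S$ is minimal normal in $H/S$. We count the $S\in\mathcal S$ of index $x$, using the constant $C$ of Theorem \ref{count}.

If $R/S$ is abelian, then $S$ is the kernel of an $H$-equivariant homomorphism from $R$ to an irreducible $G$-module of order $x$. There are at most $x^C$ modules, and at most $x^r$ such maps to each.

Otherwise $R/S\cong T^j$, and by fact (a) there are at most $2x$ choices for $(T,j)$. Here $S$ is the intersection of $R$ with the kernel of the conjugation map $H\to\Aut(T)\wr\Sym(j)$. The induced map to $\Sym(j)$ is a transitive action of $G$, so after renumbering the factors it is one of at most $2^{Cj}\le x^C$ maps. Each has at most $|\Aut(T)|^{jh}\le x^{2h}$ lifts to the wreath product.

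So for some $C'$, at most $x^{C'}$ members of $\mathcal S$ have index $x$. A $k$-tuple which fails to generate $R$ normally lies in some $S\in\mathcal S$. This has probability at most $\sum_{x\ge2}x^{C'-k}$, which is less than $1$ for large $k$.
\end{proof}

\section{An example}\label{sec:example}

Every profinite group $G$ has a \emph{universal Frattini cover}: an epimorphism $\tilde G\to G$ with $\tilde G$ projective and with kernel contained in the Frattini subgroup of $\tilde G$ \cite[Chapter 22]{FJ}. In particular the kernel is pronilpotent, and any lift of a generating set of $G$ generates $\tilde G$.

\begin{prop}\label{example}
Let $G=\prod_{n\ge5}\Alt(n)^{2^n}$. Then $\tilde G$ is PFR and is not PFG.
\end{prop}
\begin{proof}
Let $F_3$ be the free profinite group of rank $3$. Fix a generating pair of $\Alt(n)$ and extend it to a triple in $2^n\le n!/2$ different ways. The resulting epimorphisms $F_3\to\Alt(n)$ have distinct kernels, since an automorphism fixing the pair is trivial. Maps onto non-abelian simple groups with distinct kernels are jointly surjective \cite{Hall}. So $G$ is $3$-generated, and hence so is $\tilde G$.

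By projectivity, an epimorphism $\pi\colon F_3\to\tilde G$ has a homomorphic section $\sigma$. Its kernel is the normal closure of the three elements $y^{-1}\sigma\pi(y)$, for $y$ in a basis of $F_3$. Thus $\tilde G$ is finitely presented.

The kernel of $\tilde G\to G$ contributes no non-abelian chief factors, so fact (b) gives
\[
\nu_{\tilde G}(x)=\sum_{n\ge5,\ \lambda(\Alt(n))\le x}2^n\le2^9+8x.
\]
Therefore $\tilde G$ is sparse, and it is PFR by Proposition \ref{pfr}.

Finally, $k$ random elements of $\Alt(n)$ all fix the point $1$ with probability $n^{-k}$, independently in the $2^n$ copies. Hence $P(\tilde G,k)\le(1-n^{-k})^{2^n}$ for every $n\ge5$, and letting $n\to\infty$ gives $P(\tilde G,k)=0$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\begin{rem}
The example in \cite{CCV} is $2$-generated, and ours can be made so. The proportion of pairs which generate $\Alt(n)$ tends to $1$ \cite{Dixon}, so for large $n$ there are at least $2^n$ generating pairs up to automorphism. After omitting finitely many $n$, the same proof gives an example with two generators and two relations.
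\end{rem}

\end{document}
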